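\documentclass[12pt]{amsart}
\usepackage[margin=0.8in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A dimension-free Bernstein theorem]{A dimension-free Bernstein theorem for nonlocal minimal cones and subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an entire $s$-minimal graph is a hyperplane if its gradient grows at most like the power $c_0(1-s)$ of the distance from the origin. The constant $c_0>0$ is absolute: it depends neither on the dimension nor on $s\in(0,1)$.

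This follows from a dimension-free lower bound for the decay of positive Jacobi fields on non-flat cones. For classical minimal surfaces, such a bound comes from Simons' identity. Here it comes from an exact description of the Jacobi operator of a cone in Gauss space, combined with a monotonicity formula on spheres.
\end{abstract}

\maketitle

\section{Introduction}

Farina and Valdinoci proved in~\cite{FaV} two flatness results for nonlocal minimal surfaces that hold in every dimension:
\begin{itemize}
\item an $s$-minimal cone that is a locally Lipschitz subgraph away from its vertex is a halfspace;
\item an $s$-minimal subgraph with bounded gradient outside a ball is a halfspace.
\end{itemize}
The second one is the analogue of Moser's theorem~\cite{MOS}. For classical minimal graphs much more is true. Caffarelli, Nirenberg and Spruck~\cite{CNS} showed that $|\nabla u|=o(|\hat x|^{1/2})$ already forces $u$ to be affine, and Ecker and Huisken~\cite{EH} weakened the assumption to $|\nabla u|=o(|\hat x|+|u|)$. These exponents do not depend on the dimension, and the reason is Simons' identity~\cite{SIM}.\medskip

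The purpose of this paper is to prove {\em a theorem of Caffarelli--Nirenberg--Spruck type for nonlocal minimal graphs, for every order $s\in(0,1)$, with an exponent that does not depend on the dimension}.\medskip

We use the framework of~\cite{CRS}. Let $N:=n+1$ and $K(x,y):=|x-y|^{-N-s}$. The $s$-perimeter ${\rm Per}_s(E,\Omega)$ is the integral of $K$ over the pairs $(x,y)\in E\times E^c$ with at least one point in $\Omega$. A set $E\subset\R^N$ is {\em $s$-minimal} if, in each ball, it minimizes ${\rm Per}_s$ among the sets that agree with it outside the ball. At the regular points of its boundary, the $s$-mean curvature ${\rm p.v.}\int(\chi_{E^c}-\chi_E)K\,dy$ vanishes. All our sets have nonempty boundary, and cones have their vertex at the origin. A {\em subgraph} is a set
$$E=\{(\hat x,x_{n+1})\in\R^n\times\R:\ x_{n+1}<u(\hat x)\},\qquad u\in L^\infty_{\rm loc}(\R^n).$$

We write $\Sigma:=\partial E$, $\nu$ for the outer normal, and $\HH$ for the $n$-dimensional Hausdorff measure on $\Sigma$. A {\em Jacobi field} is a function $\varphi$, of class $C^2$ on the regular part of $\Sigma$, such that at every regular point $x$
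\begin{equation}\label{JAC}
{\rm p.v.}\int_\Sigma\big(\varphi(y)-\nu(x)\cdot\nu(y)\,\varphi(x)\big)\,K(x,y)\,d\HH(y)=0,
\end{equation}
the integral being absolutely convergent away from $x$. This is the linearized $s$-mean curvature equation, see~\cite{DDW,I5}.\medskip

Without growth assumptions, $s$-minimal subgraphs in $\R^{n+1}$ are flat as long as $s$-minimal cones in $\R^n$ are flat~\cite{FV}. This is the case for $n\le2$ by~\cite{SV}, for $n=3$ and small $s$ by~\cite{TS}, and for $n\le7$ and $s$ close to $1$ by~\cite{CV}. On the other hand, Palatucci~\cite{PAL} found a singular $s$-minimal cone in $\R^7$ for small $s$, and del Pino and Wei~\cite{DW} constructed a non-affine $s$-minimal graph over $\R^8$ for every $s$. A theorem valid in all dimensions thus needs a growth assumption. To our knowledge, the available ones impose linear growth of $u$, on both sides~\cite{CC} or on one side~\cite{CFL}; see also~\cite{XU} for recent gradient estimates.\medskip

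In the whole paper,
$$\alpha:=c_0(1-s),$$
where $c_0>0$ is an absolute constant, fixed in Section~\ref{S3}. Our main result on cones is the following.

\begin{theorem}\label{CONE}
Let $n\ge2$ and let $E\subset\R^{n+1}$ be a cone that is smooth outside the origin and has zero $s$-mean curvature there. Suppose that $\Sigma$ carries a positive Jacobi field, homogeneous of degree $-\gamma$, with $\gamma\le\alpha$. Then $E$ is a halfspace.
\end{theorem}

If the cone is the subgraph of a function that is smooth outside the origin, then $\nu_{n+1}$ is such a field with $\gamma=0$. This is the case treated in~\cite{FaV}.

The proof also applies to $s$-minimal cones with arbitrary singular set (Proposition~\ref{MAIN}). For subgraphs, it gives:

\begin{theorem}\label{VOL}
Let $n\ge1$ and let $E\subset\R^{n+1}$ be an $s$-minimal subgraph. If $u$ is not affine, then
$$\big|\{\hat x\in\R^n:\ |\hat x|^2+u(\hat x)^2<R^2\}\big|=o(R^{n-\alpha})\qquad\text{as }R\to+\infty.$$
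\end{theorem}

The announced Bernstein-type result is a consequence.

\begin{theorem}\label{GRAD}
Let $n\ge1$ and let $E\subset\R^{n+1}$ be an $s$-minimal subgraph. Suppose that, for some $M>0$ and all large $|\hat x|$,
$$|\nabla u(\hat x)|\le M\big(|\hat x|+|u(\hat x)|\big)^{\alpha}.$$
Then $E$ is a halfspace.
\end{theorem}

By~\cite[Theorem~1.1]{DSV}, an $s$-minimal set that is the subgraph of a continuous function outside a ball is a subgraph. Hence Theorem~\ref{GRAD} also covers the subgraphs outside a ball considered in~\cite{FaV}. One can also weaken the one-sided linear bound of~\cite{CFL}, this time with a loss in the dimension:

\begin{corollary}\label{SIDE}
Let $E\subset\R^{n+1}$ be an $s$-minimal subgraph with $u(\hat x)\ge-M(1+|\hat x|)^{1+\alpha/n}$ for some $M>0$ and all $\hat x$. Then $E$ is a halfspace.
\end{corollary}

An exponent depending on $n$ and $s$ could be sought by compactness, but compactness gives no uniformity in $n$. Simons' argument is not available either: nonlocal versions of his identity exist~\cite{DTV}, but they contain an additional term without a sign.

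We argue instead as follows. On a cone, the kernel in~\eqref{JAC} is an average of Mehler kernels, with a weight that does not depend on $n$. A slowly decaying positive Jacobi field then makes the nonlocal curvature of the cone small with respect to its Gaussian tilt excess. The reverse inequality follows from the spectral gap of the Ornstein--Uhlenbeck semigroup, once one knows that every point of the cone has enough area around it. This last fact comes from a monotonicity formula.

Several ingredients have earlier sources. The idea of playing the nonlocal curvature against a Hardy-type term appears in the study of stable cones~\cite{DDW,CCS,TS}. Estimate~\eqref{LED} and its use for noise sensitivity go back to Ledoux~\cite{LE}. The monotonicity formula is a variant, without extension variable, of the one in~\cite{CRS}. The logarithmic estimate in Section~\ref{S4} is Moser's, and it was used on nonlocal minimal surfaces in~\cite{CC}.

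We do not expect the exponent $\alpha$ to be optimal, and we do not know whether the factor $1-s$ can be removed. Our results do not decide in which dimensions singular cones exist.\medskip

Section~\ref{S2} recalls known facts. Section~\ref{S3} contains the proof of Theorem~\ref{CONE}, and the last three sections deal with subgraphs. The convergence of some integrals is checked in the appendix.

\section{An overview on $s$-minimal sets and their blow-down cones}\label{S2}

The letters $c,C$ denote positive {\em absolute} constants. Constants that may depend on $n$, $s$ and the objects at hand are written $c_*,C_*$; they never enter the value of $c_0$. We set $U:=\chi_{E^c}-\chi_E$, so that $DU=2\nu\HH$. In double integrals, a prime denotes evaluation at the second point, and $\xi:=\nu\cdot\nu'$.

Let $E$ be $s$-minimal. For $x\in\Sigma$ and $R>0$, by~\cite{CRS} and~\cite{CSV},
\begin{equation}\label{AREA}
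|E\cap B_R(x)|\ge c_*R^N,\qquad |B_R(x)\setminus E|\ge c_*R^N,\qquad c_*R^n\le\HH(B_R(x))\le C_*R^n,
\end{equation}
with constants depending only on $n$ and $s$. The surface $\Sigma$ is smooth outside a closed $\HH$-null set~\cite{CRS,BFV}.

If $s$-minimal sets $E_k$ converge to $E$ in $L^1_{\rm loc}$, then $\partial E_k$ converges to $\partial E$ locally in the Hausdorff sense, and as a single $C^1$ graph near each regular point~\cite{CRS}. Compact parts of the singular set can be covered by finitely many balls with $\sum r_i^n$ arbitrarily small. So, by~\eqref{AREA}, no area concentrates there, and the area measures converge weakly. Since~\eqref{AREA} also controls the contributions of the diagonal and of infinity,
\begin{equation}\label{CONT}
\iint(\eta-\eta')^2K\,d\HH\,d\HH\quad\text{is finite and passes to the limit, for each }\eta\in C^1_c(\R^N).
\end{equation}

If $R_k\to+\infty$, a subsequence of $E/R_k$ converges to an $s$-minimal cone. If this cone is a halfspace, so is $E$; see~\cite{CRS} and~\cite[Lemma~3.1]{FV}.

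If $E$ is an $s$-minimal subgraph, then $u$ is smooth~\cite{CC}. On $\Sigma$, and on the cones of Theorem~\ref{CONE}, each component of $\nu$ is a Jacobi field~\cite{DDW,CC}.\medskip

We call a cone {\em stationary} if it is either $s$-minimal or as in the first sentence of Theorem~\ref{CONE}. In both cases the area bounds in~\eqref{AREA} hold, and the first variation of ${\rm Per}_s$ vanishes along every compactly supported Lipschitz vector field. In the second case, this follows from the first variation formula~\cite{I5}: cutting off the field in $B_r$ produces an error $O(r^{n-s})$, and Lipschitz fields are reached by mollification.

\section{Proof of Theorem~\ref{CONE}}\label{S3}

The proof has two halves, both comparing the total nonlocal curvature $\DD$ of the cone with its tilt excess $X$:
\begin{itemize}
\item a positive Jacobi field with decay rate at most $2\alpha$ gives $\DD\le C\alpha X/(1-s)$;
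\item every stationary cone satisfies $\DD\ge cX$.
\end{itemize}
We first recast the Jacobi equation in a form that survives blow-down.

\subsection{A weak form of the Jacobi equation}

For a unit vector $\ee$, let
$$G:=1-\nu\cdot\ee,\qquad g:=\sqrt G=|\nu-\ee|/\sqrt2 .$$
Then $(g-g')^2\le1-\xi$. For $\ell\in L^2_{\rm loc}(\HH)$ and $\eta\in C^1_c(\R^N\setminus\{0\})$, set
$$I:=\eta^2\big(Ge^{\ell'-\ell}-G'+1-\xi\big)+\eta'^2\big(G'e^{\ell-\ell'}-G+1-\xi\big).$$
By the arithmetic-geometric mean inequality, $I\ge(\eta^2+\eta'^2)(1-\xi)-(\eta g'-\eta'g)^2$. Since
$$2(\eta g'-\eta'g)=(\eta+\eta')(g'-g)+(\eta-\eta')(g+g'),$$
it follows that
\begin{equation}\label{LOW}
I\ge-4(\eta-\eta')^2.
\end{equation}
Thus $\iint IK\,d\HH\,d\HH$ is well defined in $(-\infty,+\infty]$. Let $\KK(E)$ be the set of all $\ell$ for which this integral is nonpositive for every $\ee$ and $\eta$.

\begin{lemma}\label{WEAK}
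If $E$ and $\varphi$ are as in Theorem~\ref{CONE}, or if $E$ is an $s$-minimal subgraph and $\varphi=\nu_{n+1}$, then $\log\varphi\in\KK(E)$.
\end{lemma}

\begin{proof}
Let $\ell=\log\varphi$. Equation~\eqref{JAC}, for $\varphi$ and for $\nu\cdot\ee$, reads
$${\rm p.v.}\int(e^{\ell'-\ell}-\xi)K\,d\HH=0,\qquad {\rm p.v.}\int\big(G'-\xi G-(1-\xi)\big)K\,d\HH=0.$$
Hence ${\rm p.v.}\int(Ge^{\ell'-\ell}-G'+1-\xi)K\,d\HH=0$, with uniform convergence on the support of $\eta$. We multiply by $\eta^2$, integrate, and symmetrize on $\{|x-y|>\varepsilon\}$. Then we let $\varepsilon\to0$, using~\eqref{LOW} and Fatou's Lemma.
\end{proof}

Theorem~\ref{CONE} is therefore contained in the next statement, whose proof takes the rest of this section.

\begin{proposition}\label{MAIN}
Let $n\ge2$ and let $E$ be a stationary cone. Suppose that $\KK(E)$ contains a function of the form $-\gamma\log|x|+\ell_1(x/|x|)$ with $\gamma\le2\alpha$. Then $E$ is a halfspace.
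\end{proposition}

\subsection{Cones in Gauss space}

Let $E$ be a stationary cone. We define
$$d\mu:=(2\pi)^{-n/2}e^{-|x|^2/2}d\HH,\qquad\Theta:=\mu(\Sigma),\qquad B:=\Big|\int\nu\,d\mu\Big|.$$
A hyperplane has $\Theta=B=1$. We choose $\ee$ with $\int\nu\,d\mu=B\ee$, and we set
$$X:=\int G\,d\mu=\Theta-B.$$
For $t\in[0,1)$, consider the Mehler kernel
$$p_t(x,y):=(1-t^2)^{-N/2}\exp\Big(\frac{2t\,x\cdot y-t^2|x|^2-t^2|y|^2}{2(1-t^2)}\Big).$$
For bounded scalar or vector functions on $\Sigma$, let $\lan f_1,f_2\ran_t:=\iint f_1\cdot f_2'\,p_t\,d\mu\,d\mu$ and $\|f\|^2:=\int|f|^2d\mu$. Finally, let
$$dm:=\frac{t^s\,dt}{(1-t^2)^{1+s/2}},\qquad D(t):=\iint(1-\xi)\,p_t\,d\mu\,d\mu,\qquad\DD:=\int_0^1D(t)\,dm.$$
Note that $dm\ge t(1-t^2)^{-1}dt$.

Put $\tau:=(1-t^2)/t^2$. If $f$ is homogeneous of degree $-\gamma$, the change of variables $y\mapsto ty$ gives
\begin{equation}\label{HEAT}
(2\pi\tau)^{-n/2}\int f(y)\,e^{-|x-y|^2/2\tau}d\HH(y)=t^\gamma\sqrt{1-t^2}\int f(y)\,p_t(x,y)\,d\mu(y).
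\end{equation}
For $f=1$, we call the left hand side $A(x,\tau)$. It is the Gaussian density ratio at $x$, and $A\le C_*$ by~\eqref{AREA}. For $f=\nu\cdot a$ with $|a|=1$, we use $DU=2\nu\HH$ and integrate by parts. Since $|U|=1$, the left hand side is at most $1$, and so
\begin{equation}\label{LED}
\Big|\int\nu(y)\,p_t(x,y)\,d\mu(y)\Big|\le(1-t^2)^{-1/2}.
\end{equation}
In particular $B\le1$.

The Hermite expansion of $p_t$ shows that
\begin{equation}\label{HER}
\lan f,f\ran_t=\sum_{l\ge0}b_l\,t^l,\qquad b_l\ge0,\qquad b_0=\Big|\int f\,d\mu\Big|^2.
\end{equation}
Suppose that $|f|\le2$. Writing $1=\xi+(1-\xi)$ and using~\eqref{LED}, we get
\begin{equation}\label{UP}
\lan f,f\ran_t\le\lan|f|^2,1\ran_t\le(1-t^2)^{-1/2}\|f\|^2+4D(t).
\end{equation}
We average this over $[\frac12,\frac34]$ and use~\eqref{HER}. For $t\le\frac12$ we obtain
\begin{equation}\label{UP2}
\lan f,f\ran_t\le C(\|f\|^2+\DD),\qquad\text{and}\qquad\lan f,f\ran_t\le Ct\,(\|f\|^2+\DD)\ \text{ if }\int f\,d\mu=0.
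\end{equation}

\subsection{The upper bound for the curvature}

\begin{lemma}\label{UPPER}
Under the assumptions of Proposition~\ref{MAIN}, $\DD<+\infty$ and
$$\DD\le C\alpha\Big(\frac X{1-s}+\DD\Big).$$
\end{lemma}

\begin{proof}
For $\omega\ne\omega'$ in the link $\Sigma\cap S^n$, let
$$k_\gamma(\omega,\omega'):=\int_0^\infty r^{n-1-\gamma}|\omega-r\omega'|^{-N-s}dr\in(0,+\infty].$$
This kernel is symmetric, and $k_0$ is finite. Take a radial $\eta\not\equiv0$ and integrate $IK$ first in the two radial variables, which is allowed by~\eqref{LOW}. Up to a positive constant factor, the result is
\begin{align*}
&\big(Ge^{\ell_1'-\ell_1}+G'e^{\ell_1-\ell_1'}\big)k_\gamma-(G+G')k_0+2(1-\xi)k_0\\
&\qquad\ge2gg'k_\gamma-\big(2gg'+(g-g')^2\big)k_0+2(1-\xi)k_0\ \ge\ (1-\xi)k_0-2gg'(k_0-k_\gamma).
\end{align*}
Its integral over pairs of points of the link is nonpositive.

We now pass to Gauss space. The kernel $K$ is a constant multiple of
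$$\int_0^\infty(2\pi\tau)^{-n/2}e^{-|x-y|^2/2\tau}\,\tau^{-(3+s)/2}d\tau,$$
and $\sqrt{1-t^2}\,\tau^{-(3+s)/2}|d\tau|=2\,dm$. Let $q(r):=(2\pi)^{-n/2}r^{n-1}e^{-r^2/2}$. We apply~\eqref{HEAT} on the single ray through $\omega'$, with $x=r\omega$, multiply by $r^\gamma q(r)$, and integrate in $r$. Since $\int_0^\infty r^{-1-s}q\,dr<+\infty$ for $n\ge2$, this gives
$$c_*k_\gamma(\omega,\omega')=\int_0^1t^\gamma\iint\Big(\frac r{r'}\Big)^\gamma p_t(r\omega,r'\omega')\,q(r)q(r')\,dr\,dr'\,dm,$$
with $c_*$ independent of $\gamma$. By symmetry in $r$ and $r'$, the factor $(r/r')^\gamma$ can be replaced by $\cosh(\gamma\log(r/r'))\ge1$. Also $t^\gamma\ge t^{2\alpha}$. Therefore
\begin{equation}\label{KEY}
\DD\le2\int_0^1(1-t^{2\alpha})\,\lan g,g\ran_t\,dm.
\end{equation}
The right hand side is finite, because $\lan g,g\ran_t\le C_*(1-t^2)^{-1/2}$.

We have $\|g\|^2=X$ and $1-t^{2\alpha}\le2\alpha\log(1/t)$. By~\eqref{UP2}, the interval $(0,\frac12)$ contributes at most $C\alpha(X+\DD)$ to~\eqref{KEY}. By~\eqref{UP}, the interval $(\frac12,1)$ contributes at most
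$$C\alpha X\int_{1/2}^1(1-t)^{-(1+s)/2}dt+C\alpha\DD\le C\alpha\Big(\frac X{1-s}+\DD\Big).\qedhere$$
\end{proof}

\subsection{A dimension-free density estimate}

The constants in~\eqref{AREA} depend on $n$. The next lemma is a substitute for them when the cone has small density.

\begin{lemma}\label{DENS}
Let $n\ge2$ and let $E$ be a stationary cone with $\Theta\le1+\delta$, where $\delta\in(0,1]$. Then, for every regular point $x_0\in\Sigma$ and every $\rho_0\in\R$,
$$\int_{\rho_0}^{\rho_0+1}A(x_0,e^{2\rho})\,d\rho\ge1-C\sqrt\delta.$$
\end{lemma}

\begin{proof}
Let $v_\rho(\omega):=U(x_0+e^\rho\omega)$ for $\omega\in S^n$. Set $\lambda:=(N+s)/2$, $\kappa:=N-s\ge2$, $h:=\rho'-\rho$, and
$$J(h):=(2\cosh h-2\,\omega\cdot\omega')^{-\lambda},\qquad\Lambda(h):=-\partial_hJ(h).$$
In the coordinates $(\rho,\omega)$, the measure $K\,dx\,dy$ has density $\Omega:=e^{\kappa(\rho+\rho')/2}J(h)$. We identify kernels on $S^n\times S^n$ with operators on $L^2(S^n)$, whose scalar product is written $(\cdot,\cdot)$. We also define
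$$\bar J:=\int_\R e^{\kappa h/2}J(h)\,dh=\int_0^\infty\frac{r^n\,dr}{|\omega-r\omega'|^{N+s}},\qquad P(v):=\frac12\iint\big(v(\omega)-v(\omega')\big)^2\bar J\,d\omega\,d\omega'.$$
Let $P_0$ be the value of $P$ for a hemisphere, and let $P_\infty:=P(U|_{S^n})$.\medskip

\noindent{\em Step 1: comparison with the area.} Let $a(\rho)$ be the $(n-1)$-dimensional measure of $\Sigma\cap\partial B_{e^\rho}(x_0)$, divided by that of an equator of this sphere. By Crofton's formula, a random great circle has on average at most $2a(\rho)$ changes of phase. Hence a random pair of points at angle $\theta$ lies in different phases with probability at most $a(\rho)\theta/\pi$. Equality holds for a hemisphere, so
\begin{equation}\label{CROF}
P(v_\rho)\le P_0\,a(\rho)\qquad\text{for a.e. }\rho.
\end{equation}

\noindent{\em Step 2: the first variation.} Let $\chi(\rho)$ be Lipschitz and compactly supported, and let $\zeta:=e^{-\kappa\rho}\chi$. Stationarity under $\rho\mapsto\rho+\varepsilon\zeta(\rho)$ says that the integral of $(v_\rho(\omega)-v_{\rho'}(\omega'))^2$ against
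$$T_\chi:=\partial_\rho\big(\zeta(\rho)\Omega\big)+\partial_{\rho'}\big(\zeta(\rho')\Omega\big)$$
vanishes. Let $w:=v_\rho-v_{\rho'}$. For any symmetric kernel $T$ on the sphere,
\begin{align*}
\iint\big(v_\rho(\omega)-v_{\rho'}(\omega')\big)^2T=(w,Tw)&+\frac12\iint\big(v_\rho(\omega)-v_\rho(\omega')\big)^2T\\
&+\frac12\iint\big(v_{\rho'}(\omega)-v_{\rho'}(\omega')\big)^2T.
\end{align*}
Moreover, $T_\chi$ is symmetric in $(\rho,\rho')$, and $\int_\R T_\chi\,d\rho'=\dot\chi(\rho)\bar J$. Integrating over $\{\rho<\rho'\}$, we find
\begin{equation}\label{MON}
-\int_\R\dot\chi(\rho)\,P(v_\rho)\,d\rho=\iint_{\rho<\rho'}(w,T_\chi w)\,d\rho\,d\rho'.
\end{equation}
The convergence of these integrals is checked in Appendix~\ref{APA}. For $h>0$, a direct computation gives $T_\chi=\chi(\rho)\,T_1+S_\chi$, where
\begin{align*}
T_1&:=2\sinh(\kappa h/2)\,\Lambda-\kappa\cosh(\kappa h/2)\,J,\\
S_\chi&:=\big(\dot\chi(\rho)e^{\kappa h/2}+\dot\chi(\rho')e^{-\kappa h/2}\big)J-\big(\chi(\rho')-\chi(\rho)\big)e^{-\kappa h/2}\Big(\Lambda+\frac\kappa2J\Big).
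\end{align*}

\noindent{\em Step 3: positivity.} We claim that, as quadratic forms and for $h>0$,
\begin{equation}\label{POS}
T_1\ge s\cosh(\kappa h/2)\,J\ge0,\qquad\pm S_\chi\le\frac5s\,\|\dot\chi\|_\infty T_1.
\end{equation}
Let $z:=e^{-2h}$. By the generating function and the connection formula for Gegenbauer polynomials~\cite[(18.12.4) and (18.18.16)]{DLMF}, the eigenvalue of $J(h)$ on spherical harmonics of degree $l$ is a positive multiple of
$$e^{-(\lambda+l)h}F(z),\qquad F(z)=\sum_{j\ge0}F_jz^j:={}_2F_1\Big(l+\lambda,\,1+\frac s2;\,l+\frac N2;\,z\Big).$$
Since $\lambda\ge N/2$, we have $(j+1)F_{j+1}\ge(j+1+\frac s2)F_j>0$. Hence $(1-z)\frac{dF}{dz}\ge(1+\frac s2)F$, and
$$\Lambda\ge\Big[\lambda+\Big(1+\frac s2\Big)(\coth h-1)\Big]J.$$
The function $b\mapsto b(\coth bh-1)=2b/(e^{2bh}-1)$ is decreasing, so $\coth h-1\ge\frac\kappa2(\coth\frac{\kappa h}2-1)$. As $(1+\frac s2)\kappa\ge N$, we conclude that $\Lambda\ge\frac N2\coth(\kappa h/2)J$. This is the first claim in~\eqref{POS}.

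For the second one, we write $\Lambda=(T_1+\kappa\cosh(\kappa h/2)J)/(2\sinh(\kappa h/2))$ and use $h/(e^{\kappa h}-1)\le1/\kappa$. This gives
$$he^{-\kappa h/2}\Big(\Lambda+\frac\kappa2J\Big)\le T_1+2\cosh(\kappa h/2)J.$$
Thus $\pm S_\chi\le\|\dot\chi\|_\infty(T_1+4\cosh(\kappa h/2)J)$, and~\eqref{POS} follows.\medskip

\noindent{\em Step 4: monotonicity.} By~\eqref{POS}, $d\WW:=(w,T_1w)\,d\rho\,d\rho'$ is a nonnegative measure on $\{\rho<\rho'\}$. The blow-up of $E$ at $x_0$ is a halfspace, and its blow-down is $E$. We deduce in Appendix~\ref{APB} that
\begin{equation}\label{ENDS}
\begin{gathered}
\lim_{L\to-\infty}\int_L^{L+1}P(v_\rho)\,d\rho=P_0,\qquad\lim_{L\to+\infty}\int_L^{L+1}P(v_\rho)\,d\rho=P_\infty,\\
\lim_{L\to\pm\infty}\WW\big(\{[\rho,\rho']\cap[L,L+1]\ne\varnothing\}\big)=0.
\end{gathered}
\end{equation}
Take $\chi=\min\{1,(L+1-|\rho|)_+\}$ in~\eqref{MON} and let $L\to+\infty$. The form $S_\chi$ vanishes unless $[\rho,\rho']$ meets the support of $\dot\chi$. So~\eqref{POS} and~\eqref{ENDS} show that the total mass of $\WW$ equals $P_\infty-P_0$.

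Next, take $\chi=\min\{1,(\rho+L+1)_+,(\rho_0+1-\rho)_+\}$ and let $L\to+\infty$. Using~\eqref{POS} and~\eqref{CROF}, we get, for every $\rho_0$,
\begin{equation}\label{SLICE}
\int_{\rho_0}^{\rho_0+1}a(\rho)\,d\rho\ge\frac1{P_0}\int_{\rho_0}^{\rho_0+1}P(v_\rho)\,d\rho\ge1-\frac5s\Big(\frac{P_\infty}{P_0}-1\Big).
\end{equation}
By the coarea formula, $A(x_0,e^{2\rho})\ge\int_0^\infty a(\rho+\log r)\,|S^{n-1}|\,q(r)\,dr$, and $|S^{n-1}|\,q$ is a probability density. Thus~\eqref{SLICE} also holds with $A(x_0,e^{2\rho})$ in place of $a(\rho)$. It remains to prove that
\begin{equation}\label{GAP}
P_\infty/P_0-1\le Cs\sqrt\delta.
\end{equation}

\noindent{\em Step 5: proof of~\eqref{GAP}.} Let $\psi(t)$ be the expectation of $U(Y)U(Y')$, where $Y,Y'$ are standard Gaussian vectors with correlation $t$. For a halfspace this is $\psi_0(t):=\frac2\pi\arcsin t$. Since $U$ is homogeneous of degree zero,
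$$\int\big(U(x)-U(y)\big)^2K\,dy=|x|^{-s}\int\big(U(x)-U(\omega')\big)^2\bar J\,d\omega',\qquad\omega=x/|x|.$$
We write $K$ as an average of heat kernels, as in Lemma~\ref{UPPER}, and integrate in $x$ against the Gaussian measure. This yields, with the same constant $c_*$,
$$P_\infty=c_*\int_0^1(1-\psi)\,\frac{dm}t,\qquad P_0=c_*\int_0^1(1-\psi_0)\,\frac{dm}t.$$
The Hermite expansion of $U$ gives $\psi\ge0$, $\psi(1)=1$ and $\frac{d\psi}{dt}=\frac2\pi\lan\nu,\nu\ran_t$. By~\eqref{LED}, $\frac{d\psi}{dt}\le\Theta\frac{d\psi_0}{dt}$. Therefore
$$\psi_0-\psi\le\min\{\delta(1-\psi_0),\,t\}\le\sqrt{\delta t}.$$
Let $I_0$ and $I_1$ be the integrals of $(1-\psi_0)\,dm/t$ over $(0,\frac12)$ and $(\frac12,1)$. Then
$$\frac{P_\infty}{P_0}-1\le\frac{C\sqrt\delta+\delta I_1}{I_0+I_1}.$$
Now $I_0\ge1/(4s)$, and $I_1\le C$ when $s\le\frac12$. Hence $I_1/(I_0+I_1)\le Cs$ for every $s$, and~\eqref{GAP} follows.
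\end{proof}

\subsection{The lower bound for the curvature}

\begin{lemma}\label{LOWER}
If $n\ge2$, every stationary cone satisfies $\DD\ge cX$.
\end{lemma}

\begin{proof}
We may suppose that $\DD<+\infty$. Fix an absolute $\delta\in(0,1]$ such that the lower bound in Lemma~\ref{DENS} is at least $\frac12$.

Assume first that $X\ge\delta$. For $t\le\frac12$, by~\eqref{HER} and~\eqref{LED},
$$D(t)=\lan1,1\ran_t-\lan\nu,\nu\ran_t\ge\Theta^2-B^2-2t\lan\nu,\nu\ran_{1/2}\ge\Theta(X-3t).$$
Since $\Theta\ge X$, we get $D(t)\ge\delta X/2$ for $t\le\delta/6$. Hence $\DD\ge c\delta^3X$.

Assume now that $X<\delta$. Then $\Theta=X+B\le1+\delta$, so Lemma~\ref{DENS} applies. The function $f:=\nu-(B/\Theta)\ee$ has zero mean, $|f|\le2$, and
$$\|f\|^2=X(1+B/\Theta)\in[X,2X].$$
Since $1-\xi=|f-f'|^2/2$, we deduce from~\eqref{HEAT} and~\eqref{UP2} that, for $t\le\frac12$,
$$D(t)=\lan|f|^2,1\ran_t-\lan f,f\ran_t\ge\int|f(x)|^2A(x,\tau)\,d\mu(x)-Ct\,(X+\DD).$$
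We put $\tau=e^{2\rho}$ and integrate over $\rho\in[\rho_0,\rho_0+1]$, with $\rho_0\ge1$. On this interval, $ce^{-\rho_0}\le t\le e^{-\rho_0}$ and $|d\rho|=dt/(t(1-t^2))\le t^{-2}dm$. By Lemma~\ref{DENS},
$$Ce^{2\rho_0}\DD\ge\frac X2-Ce^{-\rho_0}(X+\DD).$$
A large absolute choice of $\rho_0$ gives the claim.
\end{proof}

We can now prove Proposition~\ref{MAIN}. By Lemmas~\ref{UPPER} and~\ref{LOWER},
$$\DD\le Cc_0(X+\DD)\le Cc_0\DD<+\infty.$$
We fix $c_0$ so that the last constant satisfies $Cc_0<1$. Then $\DD=0$ and $X=0$. So $\nu=\ee$ almost everywhere, and $E$ is a halfspace. This proves Proposition~\ref{MAIN} and Theorem~\ref{CONE}.\hfill$\Box$

\section{Proof of Theorem~\ref{VOL}}\label{S4}

For $n=1$ the function $u$ is affine by~\cite{SV,FV}, so let $n\ge2$. A vertical translation does not affect the statement, and we suppose that $u(0)=0$. Let $\varphi:=\nu_{n+1}=(1+|\nabla u|^2)^{-1/2}$ and $\ell:=\log\varphi$. We denote by $[f]_R$ the mean of $f$ on $\Sigma\cap B_R$. The set in Theorem~\ref{VOL} is the projection of $\Sigma\cap B_R$, so its measure is
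\begin{equation}\label{PROJ}
\int_{B_R}\varphi\,d\HH\le C_*R^n[\varphi]_R.
\end{equation}

\noindent{\em Step 1: a logarithmic estimate.} By~\eqref{JAC}, ${\rm p.v.}\int(e^{\ell'-\ell}-1)K\,d\HH\le0$. Multiplying by $\eta^2$ and symmetrizing, we find
$$\iint\big(\eta\,e^{(\ell'-\ell)/2}-\eta'e^{(\ell-\ell')/2}\big)^2K\,d\HH\,d\HH\le\iint(\eta-\eta')^2K\,d\HH\,d\HH.$$
We take a standard cutoff $\eta$, equal to $1$ on $B_R$ and supported in $B_{2R}$. By~\eqref{AREA},
\begin{equation}\label{LOG}
\iint_{B_R\times B_R}\sinh^2\Big(\frac{\ell-\ell'}2\Big)K\,d\HH\,d\HH\le C_*R^{n-1-s}.
\end{equation}
Since $K\ge(2R)^{-N-s}$ on this set, it follows that, for all $R>0$,
\begin{equation}\label{BMO}
\big[(\ell-[\ell]_R)^2\big]_R\le C_*,\qquad\big|[\ell]_R-[\ell]_{R'}\big|\le C_*\ \text{ for }R\le R'\le eR,
\end{equation}
and that $[\varphi]_R[1/\varphi]_R\le C_*$. Jensen's inequality then gives $[\varphi]_R\le C_*\exp[\ell]_R$. In view of~\eqref{PROJ}, it is enough to show that
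$$\limsup_{R\to+\infty}\frac{[\ell]_R}{\log R}\le-2\alpha.$$
We suppose that this fails, and we prove that $u$ is affine.\medskip

\noindent{\em Step 2: choice of a blow-down.} The sequence $z_j:=[\ell]_{e^j}+2\alpha j$ is unbounded from above and has bounded increments, by~\eqref{BMO}. For each $k$, choose $j_k>k$ with $z_{j_k}\ge z_k+k$, and let $i_k$ minimize $z_j$ over $k\le j\le j_k$. Then $i_k\to+\infty$, $j_k-i_k\to+\infty$, and
\begin{equation}\label{PLISS}
z_{i_k+j}\ge z_{i_k}\qquad\text{for }0\le j\le j_k-i_k.
\end{equation}
Up to a subsequence, $E_k:=e^{-i_k}E$ converges to an $s$-minimal cone $E_\infty$. By Lemma~\ref{WEAK} and scaling,
$$\ell_k(x):=\ell(e^{i_k}x)-[\ell]_{e^{i_k}}$$
belongs to $\KK(E_k)$.

By~\eqref{BMO}, the functions $\ell_k$ are bounded in $L^2$ on each ball. By~\eqref{LOG}, they are bounded in $H^{(1+s)/2}$ in graphical charts around the regular points of $\partial E_\infty$. So a subsequence converges in these charts, in $L^2$ and almost everywhere, to a function $\ell_\infty$.

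No area concentrates on the singular set, so the $L^2$ bound shows that the means on balls converge. Hence $\ell_\infty$ satisfies~\eqref{BMO}, and~\eqref{PLISS} gives
$$[\ell_\infty]_{e^j}\ge-2\alpha j\qquad\text{for all integers }j\ge0.$$
Finally, we apply Fatou's Lemma to the nonnegative functions $(I+4(\eta-\eta')^2)K$ and use~\eqref{CONT}. This shows that $\ell_\infty\in\KK(E_\infty)$.\medskip

\noindent{\em Step 3: averaging over dilations.} The set $\KK(E_\infty)$ is invariant under dilations and under addition of constants. It is convex, since $I$ is convex in $\ell$. It is closed in $L^2_{\rm loc}$, by~\eqref{LOW} and Fatou's Lemma. Hence it is weakly closed, and it contains the functions
$$\ell^L(x):=\frac1L\int_0^L\big(\ell_\infty(e^\rho x)-[\ell_\infty]_{e^\rho}\big)\,d\rho,\qquad L=1,2,\dots$$
By~\eqref{BMO}, these are bounded in $L^2_{\rm loc}$. Moreover, for fixed $h\in\R$,
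$$\ell^L(e^hx)-\ell^L(x)=\frac1L\Big(\int_L^{L+h}-\int_0^h\Big)\ell_\infty(e^\rho x)\,d\rho=h\,\frac{[\ell_\infty]_{e^L}}L+O\Big(\frac1L\Big)\quad\text{in }L^2_{\rm loc}.$$
The quotient $[\ell_\infty]_{e^L}/L$ lies in $[-2\alpha,C_*]$. Along a subsequence it converges to some $-\gamma$ with $\gamma\le2\alpha$, and $\ell^L$ converges weakly to some $\ell^\star\in\KK(E_\infty)$.

Then $\ell^\star(e^hx)=\ell^\star(x)-\gamma h$ for every $h$, so $\ell^\star$ has the form required in Proposition~\ref{MAIN}. Therefore $E_\infty$ is a halfspace, and so is $E$.\hfill$\Box$

\section{Proof of Theorem~\ref{GRAD}}

The assumption gives $\nu_{n+1}\ge c_*R^{-\alpha}$ on $\Sigma\cap B_R$ for large $R$. By~\eqref{AREA}, the projection of $\Sigma\cap B_R$ then has measure at least $c_*R^{n-\alpha}$. By Theorem~\ref{VOL}, $u$ is affine.\hfill$\Box$

\section{Proof of Corollary~\ref{SIDE}}

We may suppose that $u(0)=0$. By the volume estimate in~\eqref{AREA}, the set $\{|\hat x|<r,\ u(\hat x)<r\}$ has measure at least $c_*r^n$. For $r\ge1$, the graph of $u$ over this set lies in $B_R$, with $R:=C_*r^{1+\alpha/n}$. Since $r^n\ge c_*R^{n/(1+\alpha/n)}\ge c_*R^{n-\alpha}$, Theorem~\ref{VOL} shows that $u$ is affine.\hfill$\Box$

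\appendix

\section{Convergence of the integrals in~\eqref{MON}}\label{APA}

Let $Q$ be a compact interval containing the support of $\chi$. We have $|\partial_hJ|\le\lambda\coth(|h|/2)J$ and $|\zeta(\rho)-\zeta(\rho')|\le C_*\min\{1,|h|\}$. Hence $|T_\chi|\le C_*\Omega$, and $T_\chi=0$ unless $\rho\in Q$ or $\rho'\in Q$. So the first variation converges absolutely, because $E$ has locally finite $s$-perimeter.

Consider next the integral of $(v_\rho(\omega)-v_\rho(\omega'))^2|T_\chi|$. Since $\int\Omega\,d\rho'=e^{\kappa\rho}\bar J$, the values of $\rho$ within distance $1$ of $Q$ contribute at most $C_*\int P(v_\rho)\,d\rho$ over a bounded interval. This is finite by~\eqref{CROF} and the coarea formula. For the other values of $\rho$, we have $\rho'\in Q$ and $\Omega\le C_*e^{\kappa\rho/2-\lambda|\rho|}$, which is integrable.

The remaining term $(w,T_\chi w)$ is a difference of integrable functions of $(\rho,\rho')$.\hfill$\Box$

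\section{Proof of~\eqref{ENDS}}\label{APB}

As $L\to-\infty$, the function $(\rho,\omega)\mapsto v_{L+\rho}(\omega)$ converges in $L^1_{\rm loc}(\R\times S^n)$ to the phase function of a hemisphere. As $L\to+\infty$, it converges to $U|_{S^n}$. Both limits are independent of $\rho$. By~\eqref{AREA}, the total variation of $v$ on $[L,L+1]\times S^n$ is at most $C_*$, uniformly in $L$.

At angle $\theta$ we have $\bar J\le C_*\theta^{-n-s}$. By the variation bound, the pairs with $\theta<\varepsilon$ contribute at most $C_*\varepsilon^{1-s}$ to $\int_L^{L+1}P(v_\rho)\,d\rho$. The other pairs pass to the limit by $L^1$ convergence. This proves the first two claims.

For the third one, note that $|T_1|\le C_*e^{\kappa h/2}J$. So the operator norm of $T_1$ is at most $C_*h^{-1-s}$ for $h\le1$, and at most $C_*e^{-sh}$ for $h\ge1$. Also,
$$\int_{L-h}^{L+1}\|v_\rho-v_{\rho+h}\|^2_{L^2(S^n)}\,d\rho\le C_*h,$$
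by the variation bound if $h\le1$, and trivially if $h\ge1$. For fixed $h$, the left hand side tends to zero as $L\to\pm\infty$. The claim follows by dominated convergence in $h$.\hfill$\Box$

\end{document}
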